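\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}

\begin{document}

\title[Filtering densities with measurable coefficients]
{Filtering densities of partially observable diffusion processes
with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the filtering density of a nondegenerate partially
observable diffusion process exists at almost all times, and is
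summable to a power $p>(d+1)/d$, when the coefficients of the
$d$-dimensional signal and the drift of the observations are merely
bounded and measurable. The noises may be correlated and the initial
distribution is arbitrary. The threshold $(d+1)/d$ is sharp, and at
this exponent a weighted estimate holds even for degenerate signals.
The proof uses the energy of a periodic Monge--Amp\`ere equation as a
Lyapunov function for the filtering equation. We also obtain the
$H^1_p$-regularity, known for Lipschitz coefficients, under a Sobolev
condition in $x$ on the diffusion coefficient of the signal alone.
\end{abstract}

\maketitle

\section{Introduction}

A nondegenerate diffusion process has a density at almost all times,
however rough its coefficients are. This article is about the same
property for conditional distributions in the filtering problem.

Take a complete probability space $(\Omega,\cF,P)$, a filtration
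$\{\cF_t\}$ satisfying the usual conditions, and a $d_2$-dimensional
Wiener process $w_t$ relative to it. Fix $K,T\in(0,\infty)$ and
$\delta\in(0,1]$. Let $z_t=(x_t,y_t)$, with $x_t\in\bR^d$ and
$y_t\in\bR^{d_1-d}$, be a continuous adapted process such that on
$[0,T]$
\begin{equation}\label{system}
\begin{split}
&dx_t=b(t,z_t)\,dt+\theta(t,z_t)\,dw_t,\\
&dy_t=B(t,z_t)\,dt+\Theta(t,y_t)\,dw_t.
\end{split}
\end{equation}
Only $y_t$ is observed. We are interested in the conditional
distribution $\mu_t$ of the signal $x_t$ given $y_s$, $s\le t$, and in
its density $\pi_t$.

An equation for $\mu_t$ is available in great generality (see
\cite{FKK}), but the existence of $\pi_t$ is a separate matter.
Krylov and Rozovskii \cite{KR} proved that $\pi_t\in H^1_2$ for
nondegenerate systems with Lipschitz coefficients. For smoother
coefficients, $\pi_t\in H^2_p$ by \cite{K99} and \cite{KZ}.
Our starting point is Krylov's article \cite{K09}. There the system is
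uniformly nondegenerate, all four coefficients are bounded and
Lipschitz in $z$, and $\pi_0\in L_p(\Omega,H^{1-2/p}_p)$ with $p\ge2$.
The conclusion is that $\pi_t\in H^1_p$ and that $\pi_t$ is obtained by
normalizing the solution of Zakai's equation in divergence form.

Later work went in several directions. Smooth hypoelliptic systems are
treated in \cite{K13}. Davie, Germ, and Gy\"ongy \cite{DGG} allow
degeneration and jumps, and show for Lipschitz coefficients that an
initial density in $L_p$ stays in $L_p$. Pascucci and Pesce
\cite{PP1}, \cite{PP2} construct fundamental solutions for equations
with H\"older coefficients by means of a stochastic flow, which
requires the coefficient of the gradient noise to be smooth. In the
related setting of particle systems with a common noise, Crowell
\cite{Cr} obtains densities when the drift is bounded and the diffusion
coefficients are H\"older continuous. In all these results $\theta$ is
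at least H\"older continuous in $x$.

Without observations no continuity is needed. Krylov's estimate
\cite[Chapter 2]{K80} gives a density in $L_{(d+1)/d}$ with respect to
$(t,x)$. The self-improvement of such exponents goes back to Fabes and
Stroock \cite{FS}; see \cite{Es} for parabolic equations. A kinetic
version of Krylov's estimate was recently found by Hao and Zhang
\cite{HZ}. Applied to $z_t$, however, Krylov's estimate only gives
information about the distribution of $x_t$ given the single value
$y_t$. One can freeze the whole trajectory of $y$ if the noises of the
signal and the observations are independent, or if their correlation is
smooth enough to be removed by a flow. For measurable $\theta$ there is
no such flow. The same obstacle is met in the De Giorgi--Nash--Moser
theory of stochastic equations (see the open problems in \cite{ASV}).

In this article we drop all continuity assumptions on $b$, $\theta$,
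and $B$, and all assumptions on the initial distribution. Of $\Theta$
we only ask that it be bounded and nondegenerate and that the equation
$dy_t=\Theta(t,y_t)\,dw_t$ be weakly unique. For scalar observations
the last condition is automatic, so that then all the coefficients are
just measurable. We prove that Krylov's estimate remains true, with the
same exponent and with a determinant weight, for functions depending on
the past of the observations (Theorem \ref{thm main}). For
nondegenerate systems we obtain $\pi\in L_p$ with some $p>(d+1)/d$
(Theorem \ref{thm higher}), and we show that no fixed exponent greater
than $(d+1)/d$ serves all such systems (Theorem \ref{thm sharp}).
Finally, the regularity results of \cite{K09} hold as soon as $\theta$
has a sufficiently summable gradient in $x$, and for $t>0$ they hold
for any initial distribution (Theorem \ref{thm sobolev}).

The main step is the construction of a Lyapunov function. To a positive
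periodic function $u$ we assign the solution $v$ of
$\det(I+D^2v)=e^vu$ and the Monge--Amp\`ere energy $J(u)$ of $v$.
It turns out that, up to bounded terms, the It\^o correction in
$dJ(u_t)$ is cancelled by the observed part of the diffusion of the
signal. No derivatives of the coefficients appear, and the unobserved
part of the diffusion produces the desired norm.

Several ingredients are borrowed. Combining a Monge--Amp\`ere equation
with the inequality between the arithmetic and geometric means is the
idea behind the estimates of Aleksandrov and Krylov; Serre \cite{Se}
uses a periodic equation in this way for divergence-free tensors. Our
equation is that of Aubin \cite{Au} and Yau \cite{Ya}, and its energy
is the Aubin--Mabuchi functional of K\"ahler geometry. Smoothing of
measure-valued solutions is used in \cite{KX}, \cite{DGG}, and
\cite{HZ}. Higher summability follows the scheme of Gehring \cite{Ge}
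and of \cite{FS}, with cylinders that start at stopping times. We are
not aware of an earlier use of this energy for stochastic equations.

Section \ref{sec main} contains the statements. The four theorems are
proved in Sections \ref{sec MA}--\ref{sec sobolev}. Section
\ref{sec app} lists the results we quote and derives the filtering
equation under our assumptions.

\section{Main results}\label{sec main}

The first two assumptions are in force throughout.

\begin{assumption}\label{as1}
The functions $b,\theta,B,\Theta$ are Borel, the matrix
$\Theta\Theta^*$ is invertible, and, with
$\Psi=(\Theta\Theta^*)^{-1/2}$,
$$
|b|+|\theta|+|B|+|\Theta|+|\Psi|\le K.
$$
\end{assumption}

\begin{assumption}\label{as2}
For each nonrandom initial point, weak solutions of the equation
$dy_t=\Theta(t,y_t)\,dw_t$ on $[0,T]$ are unique in law.
\end{assumption}

\begin{remark}
Assumption \ref{as2} holds if $\Theta\Theta^*$ is continuous in $y$
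uniformly in $t$. If $d_1-d=1$, it follows from Assumption \ref{as1}.
See \cite[Chapter 7]{SV} for both facts. We do not assume any
uniqueness for system \eqref{system}. The results apply to each of its
solutions, whatever the distribution of $z_0$.
\end{remark}

We write $D_i=\partial/\partial x^i$ and $D_{ij}=D_iD_j$, and sum over
repeated indices. As in \cite{K09}, set
\begin{gather*}
\Psi_t=\Psi(t,y_t),\quad a_t(x)=\tfrac12\theta\theta^*(t,x,y_t),\quad
b_t(x)=b(t,x,y_t),\\
\sigma_t(x)=\theta(t,x,y_t)\Theta^*(t,y_t)\Psi_t,\quad
\beta_t(x)=\Psi_tB(t,x,y_t),\\
L_t=a^{ij}_tD_{ij}+b^i_tD_i,\quad
\Lambda^k_t=\sigma^{ik}_tD_i+\beta^k_t.
\end{gather*}
Also introduce
\begin{equation}\label{hat a}
\hat a_t=a_t-\tfrac12\sigma_t\sigma_t^*,\quad
\chi_t=(\det\hat a_t)^{1/(d+1)},\quad p_*=\frac{d+1}{d}.
\end{equation}
The matrix $\hat a$ describes the part of the noise of the signal which
is not seen in the observations. It is nonnegative, since
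\begin{equation}\label{schur}
2\hat a^{ij}\xi^i\xi^j=\min_\eta|\theta^*\xi+\Theta^*\eta|^2.
\end{equation}

Let $\{\cF^y_t\}$ be the usual augmentation of the filtration generated
by $y_t$. For a measure $\mu$ on $\bR^d$ we put
$\mu(\varphi)=\int\varphi\,d\mu$. By $\|\mu\|_p$ we mean the
$L_p(\bR^d)$-norm of the density of $\mu$, or infinity if there is no
density. The following lemma is essentially the theorem of \cite{FKK};
see Section \ref{sec app}.

\begin{lemma}\label{lem filter}
The conditional distributions $\mu_t$ of $x_t$ given $\cF^y_t$ have a
weakly continuous version. The process
$$
\check w_t=\int_0^t\Psi_s\,dy_s-\int_0^t\mu_s(\beta_s)\,ds
$$
is a Wiener process relative to $\{\cF^y_t\}$, and for any
$\varphi\in C^2_b(\bR^d)$
\begin{equation}\label{kushner}
d\mu_t(\varphi)=\mu_t(L_t\varphi)\,dt+
\big(\mu_t(\Lambda^k_t\varphi)-\mu_t(\beta^k_t)\mu_t(\varphi)\big)\,
d\check w^k_t.
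\end{equation}
\end{lemma}

In our first result the signal is allowed to degenerate.

\begin{theorem}\label{thm main}
There is a constant $N$, depending only on $K$, $T$, and the
dimensions, such that
\begin{equation}\label{main est}
E\exp\Big(N^{-1}\Big(\int_0^T\|\chi_t\mu_t\|_{p_*}^{p_*}\,dt
\Big)^2\Big)\le2.
\end{equation}
In particular, for almost all $(\omega,t)$ the measure $\mu_t$ is
absolutely continuous on the set $\{\det\hat a_t>0\}$. Furthermore, if
$f_t(x)=f_t(\omega,x)\ge0$ is measurable with respect to the product of
the $\cF^y_t$-predictable and Borel $\sigma$-fields, then
\begin{equation}\label{krylov}
E\int_0^T\chi_t(x_t)f_t(x_t)\,dt\le
N\Big(E\int_0^T\!\!\int_{\bR^d}f_t^{d+1}(x)\,dx\,dt\Big)^{1/(d+1)}.
\end{equation}
\end{theorem}

Owing to \eqref{schur}, the next assumption is satisfied whenever $z_t$
is uniformly nondegenerate.

\begin{assumption}\label{as3}
We have $\hat a^{ij}_t(x)\xi^i\xi^j\ge\delta|\xi|^2$ for all values of
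the arguments and $\xi\in\bR^d$.
\end{assumption}

\begin{theorem}\label{thm higher}
Under Assumption \ref{as3}, the measure $\mu_t$ has a density $\pi_t$
for almost all $(\omega,t)$. There is a $p_0>(d+1)/d$, depending only
on $K$, $\delta$, and the dimensions, such that for $p\in[1,p_0]$
\begin{equation}\label{higher est}
E\exp\Big(N^{-1}\int_0^T\!\!\int_{\bR^d}\pi_t^p(x)\,dx\,dt\Big)\le2,
\end{equation}
where $N$ depends only on the same quantities and $T$.
\end{theorem}

The number $(d+1)/d$ cannot be increased, even if we stay away from
$t=0$.

\begin{theorem}\label{thm sharp}
For any $d\ge1$ and $p>(d+1)/d$ there is a uniformly nondegenerate
system \eqref{system} with $d_1=d_2=d+1$, $b=0$, $B=0$, constant
$\Theta$, and bounded $\theta=\theta(z)$ smooth for $z\ne0$, which has
a solution such that, for some $t_0\in(0,T)$,
$$
E\int_{t_0}^T\!\int_{\bR^d}\pi_t^p(x)\,dx\,dt=\infty.
$$
\end{theorem}

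For deterministic parabolic equations with $d=1$, related
counterexamples are given by Dong and Li \cite{DL}.

\begin{remark}\label{rem opt}
Two other features of Theorem \ref{thm higher} are unavoidable already
when $x$ and $y$ are independent. First, $\mu_t$ can be singular at a
given $t>0$ (see \cite{FK}). Second, $\pi_t$ need not be smoother than
$\theta$. Indeed, let $\psi(x)=\exp(-\sqrt{1+|x|^2})$ and let
$\alpha(x)$ be Borel with $1\le\alpha\le2$. The diffusion with
generator $\alpha(\Delta+(D_i\log\psi)D_i)$, obtained by a time change
from the one with $\alpha=1$, has a stationary density proportional to
$\psi/\alpha$.
\end{remark}

We now turn to smoothness of $\pi_t$. The spaces $H^\gamma_p$,
$\bH^1_p(T)$, and $\cH^1_p(T)$ are recalled in Section \ref{sec app}.

\begin{assumption}\label{as4}
For some $q\in(d,\infty]$, the function $\theta$ is continuous in $x$,
and its generalized gradient in $x$ satisfies
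$\|D\theta(t,\cdot,y)\|_{L_q(\mathcal B)}\le K$ for all $t,y$ and all
unit balls $\mathcal B\subset\bR^d$.
\end{assumption}

Put
$$
\gamma_t=\exp\Big(\int_0^t\mu_s(\beta^k_s)\,d\check w^k_s+
\tfrac12\int_0^t|\mu_s(\beta_s)|^2\,ds\Big),\quad
\bar\pi_t=\gamma_t\pi_t,
$$
so that $\pi_t=\bar\pi_t/\int\bar\pi_t\,dx$.

\begin{theorem}\label{thm sobolev}
Let Assumptions \ref{as3} and \ref{as4} hold, and let $p\in[2,\infty)$,
$p\le q$. Below, $N$ depends only on $K,\delta,T,p,q$, and the
dimensions.

(i) For any initial distribution, with probability one $\mu_t$ has a
density $\pi_t$ for all $t\in(0,T]$, which is continuous on $(0,T]$ as
an $L_p$-valued function. Moreover,
\begin{equation}\label{weighted}
E\int_0^Tt^{p+d(p-1)}\|\pi_t\|^p_{H^1_p}\,dt\le N.
\end{equation}

(ii) If $\mu_0$ has a density $\pi_0\in L_p(\Omega,H^{1-2/p}_p)$, then
\begin{equation}\label{H1p}
E\int_0^T\big(\|\pi_t\|^p_{H^1_p}+\|\bar\pi_t\|^p_{H^1_p}\big)\,dt
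\le NE\|\pi_0\|^p_{H^{1-2/p}_p},
\end{equation}
and $\bar\pi$ is the only $\cF_t$-predictable solution of class
$\bH^1_p(T)$ of Zakai's equation
\begin{equation}\label{zakai}
d\bar\pi_t=L^*_t\bar\pi_t\,dt+
\Lambda^{k*}_t\bar\pi_t\,\Psi^{kr}_t\,dy^r_t,\quad\bar\pi_0=\pi_0.
\end{equation}

(iii) Let $q=\infty$, $t_0\in(0,T)$, and $\varepsilon\in(0,1/2)$. For
any initial distribution, on $[t_0,T]\times\bR^d$ the functions $\pi$
and $\bar\pi$ are H\"older continuous with exponent $1-\varepsilon$ in
$x$ and $1/2-\varepsilon$ in $t$, and the H\"older constants have all
moments. If the condition in (ii) holds for all $p\ge2$, one can take
$t_0=0$.
\end{theorem}

With $q=\infty$ this contains Lemma 2.5 and Theorems 2.6 and 2.7 of
\cite{K09}. Notice that $b$ and $B$ are now only measurable and that
$\theta$ is only measurable in $y$. The example in Remark \ref{rem opt}
shows that the restriction $p\le q$ is necessary.

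\begin{remark}
Nothing changes in the proofs if the coefficients depend in a
predictable way on the past of $y$. In that generality Assumption
\ref{as2} cannot be omitted. Indeed, let $x_t=w^1_t$ and
$dy_t=(2+\tanh x_t)\,dw^2_t$. Then $2+\tanh x_t$ is the square root of
the left derivative of the quadratic variation of $y$, so that it is a
functional of the past of $y$, and $\mu_t$ is a unit mass. We do not
settle here whether Assumption \ref{as2} can be omitted when $\Theta$
depends on $(t,y_t)$ only.
\end{remark}

\section{Proof of Theorem \protect\ref{thm main}}\label{sec MA}

It is convenient to consider more general equations. Let $W_t$ be a
$(d_1-d)$-dimensional Wiener process relative to a filtration
$\{\cG_t\}$ satisfying the usual conditions. In this section
$a=a^*$, $b$, $c$, $\sigma$, $\nu$ are arbitrary functions of
$(\omega,t,x)$, measurable with respect to the product of the
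predictable and Borel $\sigma$-fields and bounded by a constant $K_1$.
We assume that $\hat a\ge0$, where $\hat a$ and $\chi$ are defined by
\eqref{hat a}.

By a {\em positive solution\/} we mean an adapted weakly continuous
process $\mu_t$, with values in finite nonnegative measures on $\bR^d$,
such that $\mu_0\ne0$ and for any $\varphi\in C^2_b(\bR^d)$
\begin{equation}\label{general}
d\mu_t(\varphi)=\mu_t(a^{ij}_tD_{ij}\varphi+b^i_tD_i\varphi+
c_t\varphi)\,dt+\mu_t(\sigma^{ik}_tD_i\varphi+\nu^k_t\varphi)\,dW^k_t.
\end{equation}
The total mass $M_t=\mu_t(1)$ satisfies
$dM_t=M_t(\bar c_t\,dt+\bar\nu^k_t\,dW^k_t)$ with
$|\bar c|,|\bar\nu|\le K_1$. Hence $M_t>0$ and
\begin{equation}\label{mass}
\log\frac{M_t}{M_0}=\int_0^t(\bar c_s-\tfrac12|\bar\nu_s|^2)\,ds+
\int_0^t\bar\nu^k_s\,dW^k_s.
\end{equation}

\begin{theorem}\label{thm general}
For any positive solution on $[0,T]$ we have
$$
E\big(\exp(A^2/N)\mid\cG_0\big)\le2,\quad\text{where}\quad
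A=\int_0^TM_t^{-p_*}\|\chi_t\mu_t\|^{p_*}_{p_*}\,dt
$$
and $N$ depends only on $K_1$, $T$, and the dimensions.
\end{theorem}

First we construct the Lyapunov function. Let $\bT^d=\bR^d/\bZ^d$. In
the rest of this section, integrals written without a domain are over
$\bT^d$ with respect to Lebesgue measure. By Theorem \ref{thm AY}, for
any smooth $u>0$ on $\bT^d$ there is a smooth $v$ on $\bT^d$ such that
\begin{equation}\label{MA}
G:=I+D^2v>0,\quad m:=\det G=e^vu.
\end{equation}
We denote the entries of $G$ by $G_{ij}$ and those of $G^{-1}$ by
$G^{ij}$.

\begin{lemma}\label{lem J}
There are an open set $U\subset C^{1/2}(\bT^d)$, containing all smooth
strictly positive functions, and an infinitely Fr\'echet differentiable
function $J$ on $U$ with the following properties. Let $u>0$ and $g$ be
smooth, and let $v,G,m$ be taken from \eqref{MA}. Then

(i) $\int m=1$, $|D_iv|\le1/2$, and, with $M=\int u$,
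$$
|v+\log M|\le d,\quad|J(u)+\log M|\le d;
$$

(ii) $J'(u)g=-\int e^vg$;

(iii) if $\xi=(\xi^1,\dots,\xi^d)$ and $\eta$ are smooth and
$\int g\psi=\int u(\xi^iD_i\psi+\eta\psi)$ for all smooth $\psi$, then
$$
J''(u)(g,g)\le\int m\big(G_{ij}\xi^i\xi^j+(\xi^iD_iv+\eta)^2\big).
$$
\end{lemma}

Proof. On the open set $V=\{v\in C^{2+1/2}(\bT^d):I+D^2v>0\}$ consider
the smooth mapping $\Phi(v)=e^{-v}\det(I+D^2v)$ with values in
$C^{1/2}(\bT^d)$. It is one-to-one. Indeed, if $\Phi(v_1)=\Phi(v_2)$,
then at a maximum point of $v_1-v_2$ we have $D^2v_1\le D^2v_2$ and
hence $v_1\le v_2$; the roles of $v_1$ and $v_2$ can be exchanged. The
derivative
$$
\Phi'(v)h=e^{-v}m(G^{ij}D_{ij}h-h)
$$
is invertible by Schauder's theory. Thus $\Phi$ is a diffeomorphism of
$V$ onto an open set $U$, which contains all smooth $u>0$. Define
$$
\cE(v)=\int_0^1\Big(\int v\det(I+sD^2v)\Big)\,ds,\quad
J(u)=\cE(\Phi^{-1}(u)).
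$$

Recall that the rows of the cofactor matrix $C_s$ of $I+sD^2v$ are
divergence free. It follows that $\int\det(I+sD^2v)$ is independent of
$s$ and so equals one. Integrating by parts twice we also get
$\int vC^{ij}_sD_{ij}h=\int hC^{ij}_sD_{ij}v$, whence
\begin{equation}\label{dE}
\cE'(v)h=\int_0^1\Big(\int h\,\frac{\partial}{\partial s}
\big(s\det(I+sD^2v)\big)\Big)\,ds=\int hm.
\end{equation}
These identities extend from smooth functions to $V$ by continuity in
$C^2$.

Since $v$ is periodic and $D^2v\ge-I$, we have
$v(x)=v(x\pm e_i)\ge v(x)\pm D_iv(x)-1/2$, where $e_i$ are the basis
vectors. So $|D_iv|\le1/2$, and the oscillation of $v$ is at most $d$.
The equality $\int e^vu=1$ shows that
$\min v\le-\log M\le\max v$. Finally, $\cE(v)$ is a mean value of $v$
with respect to a probability measure. This proves (i).

Let $h$ be the derivative of $\Phi^{-1}$ at $u$ in the direction $g$.
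As $mG^{ij}$ is the cofactor matrix of $G$,
\begin{equation}\label{linearized}
D_i(mG^{ij}D_jh)-mh=e^vg.
\end{equation}
By integrating this equation and using \eqref{dE} we obtain (ii).

Differentiating (ii) and using \eqref{linearized} again, we find
$$
S:=J''(u)(g,g)=-\int e^vhg=\int m(G^{ij}D_ihD_jh+h^2).
$$
On the other hand, the assumption in (iii) with $\psi=e^vh$ and
Cauchy's inequality yield
\begin{align*}
S&=-\int m\big(\xi^iD_ih+(\xi^iD_iv+\eta)h\big)\\
&\le S^{1/2}\Big(\int m\big(G_{ij}\xi^i\xi^j+(\xi^iD_iv+\eta)^2\big)
\Big)^{1/2}.
\end{align*}
This gives (iii), and the lemma is proved.

\medskip
{\bf Proof of Theorem \ref{thm general}}. Let $\phi_\varepsilon$ be the
Gaussian density on $\bR^d$ with covariance $\varepsilon I$. For a
finite signed measure $\varrho$ on $\bR^d$ introduce the smooth
periodic function
$$
\varrho^{(\varepsilon)}(x)=\sum_{n\in\bZ^d}
(\phi_\varepsilon*\varrho)(x+n).
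$$
Fix $\varepsilon>0$ and set $u_t=\mu_t^{(\varepsilon)}$. Then $u_t>0$
and $\int u_t=M_t$. For a bounded Borel function $F$ on $\bR^d$ put
$$
[F](x)=(F\mu_t)^{(\varepsilon)}(x)/u_t(x).
$$
This is the mean of $F$ with respect to a probability measure depending
on $(\omega,t,x)$, so that Jensen's inequality is applicable to it.

Take a smooth periodic $\psi$ and substitute
$\varphi=\phi_\varepsilon*\psi$ into \eqref{general}. We see that
$du_t=f_t\,dt+g^k_t\,dW^k_t$, where
\begin{equation}\label{fg}
\begin{split}
\int f_t\psi&=\int u_t\big([a^{ij}_t]D_{ij}\psi+[b^i_t]D_i\psi+
[c_t]\psi\big),\\
\int g^k_t\psi&=\int u_t\big([\sigma^{ik}_t]D_i\psi+[\nu^k_t]\psi\big).
\end{split}
\end{equation}
Any derivative in $x$ of $u_t,f_t,g_t$ is bounded by a constant,
depending on $\varepsilon$, times $M_t$. Therefore the equation for
$u_t$ holds in the Hilbert space $H^{d+1}_2(\bT^d)$, which is embedded
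into $C^{1/2}(\bT^d)$.

As long as $1/n\le M_t\le n$, the function $u_t$ stays in a fixed
compact subset of this Hilbert space consisting of smooth strictly
positive functions. Near that set $J$ coincides with a function having
three bounded derivatives on the whole space. Hence It\^o's formula
applies, and
\begin{equation}\label{ito}
dJ(u_t)=\Big(J'(u_t)f_t+\tfrac12\sum_kJ''(u_t)(g^k_t,g^k_t)\Big)\,dt
+J'(u_t)g^k_t\,dW^k_t.
\end{equation}

We estimate the terms on the right, dropping the subscript $t$. The
constants $N$ below are independent of $\varepsilon$. Use \eqref{fg}
with $\psi=e^v$, and recall that $e^vu=m$, $\int m=1$, and $Dv$ is
bounded. By Lemma \ref{lem J} (ii) we get $|J'(u)g^k|\le N$ and
\begin{align*}
J'(u)f&=-\int m\big([a^{ij}](D_{ij}v+D_ivD_jv)+[b^i]D_iv+[c]\big)\\
&\le-\int mG_{ij}[a^{ij}]+N.
\end{align*}
By Lemma \ref{lem J} (iii) and Jensen's inequality,
$$
\sum_kJ''(u)(g^k,g^k)\le\int mG_{ij}[\sigma^{ik}][\sigma^{jk}]+N
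\le\int mG_{ij}[\sigma^{ik}\sigma^{jk}]+N.
$$
Thus the drift in \eqref{ito} is at most
$N-\int mG_{ij}[\hat a^{ij}]$.

For any $x$ and $x'$, the inequality between the arithmetic and
geometric means gives
$$
G_{ij}(x)\hat a^{ij}(x')\ge d\,\big(m(x)\det\hat a(x')\big)^{1/d}
=d\,m^{1/d}(x)\chi^{p_*}(x').
$$
We average in $x'$, and use Jensen's inequality and the bound
$e^v\ge e^{-d}/M$. This shows that
$$
mG_{ij}[\hat a^{ij}]\ge d\,(m[\chi])^{p_*}
=d\,\big(e^v(\chi\mu)^{(\varepsilon)}\big)^{p_*}
\ge N^{-1}M^{-p_*}\big((\chi\mu)^{(\varepsilon)}\big)^{p_*}.
$$

Now integrate \eqref{ito} over $[0,T]$. By Lemma \ref{lem J} (i),
$$
J(u_0)-J(u_T)\le2d+\log(M_T/M_0).
$$
Together with \eqref{mass} this yields
$$
0\le A_\varepsilon:=\int_0^TM_t^{-p_*}
\int\big((\chi_t\mu_t)^{(\varepsilon)}\big)^{p_*}\,dt
\le N+\int_0^T\rho^k_t\,dW^k_t
$$
with a predictable process $\rho$ such that $|\rho|\le N$. The
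exponential inequality for martingales implies that
$E(\exp(A_\varepsilon^2/N)\mid\cG_0)\le2$, with a larger $N$.

Finally, for a nonnegative measure $\varrho$ we have
$\int(\varrho^{(\varepsilon)})^{p_*}\ge
\|\phi_\varepsilon*\varrho\|_{p_*}^{p_*}$. By weak compactness in
$L_{p_*}$, the lower limit of the right-hand side as
$\varepsilon\downarrow0$ is at least $\|\varrho\|_{p_*}^{p_*}$. It only
remains to apply Fatou's lemma twice. The theorem is proved.

\medskip
{\bf Proof of Theorem \ref{thm main}}. By Lemma \ref{lem filter}, the
filter is a positive solution with $\cG_t=\cF^y_t$, $W=\check w$,
$c=0$, $\nu_t=\beta_t-\mu_t(\beta_t)$, and $M_t=1$. So
\eqref{main est} follows from Theorem \ref{thm general}. The left-hand
side of \eqref{krylov} equals $E\int_0^T\mu_t(\chi_tf_t)\,dt$, and
\eqref{krylov} follows by H\"older's inequality. The theorem is proved.

\section{Proof of Theorem \protect\ref{thm higher}}\label{sec higher}

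Let $\mu_t$ be any positive solution on $[0,T]$ with $M_t=1$ and
$\hat a\ge\delta I$. In this section the constants depend only on
$K_1$, $\delta$, and the dimensions, unless otherwise stated.

We continue $\mu_t$ for $t>T$ as the solution of the heat equation,
which corresponds to $a=I$ and zero other coefficients. If needed, $W$
is continued by an independent Wiener process. By Theorem
\ref{thm general}, $\mu_t$ has a density $\pi_t$ for almost all
$(\omega,t)$. We choose it jointly measurable and put
$$
u_t=e^{-t}\pi_t.
$$
Denote by $\mathfrak m$ the measure $P(d\omega)\,dt\,dx$ on
$\Omega\times[0,\infty)\times\bR^d$. Applying Theorem \ref{thm general}
on the intervals $[n,n+1]$ we get
\begin{equation}\label{start}
\int u^{p_*}\,d\mathfrak m\le N.
\end{equation}

Let $\zeta$ be the probability density on $\bR^d$ proportional to
$(1+|x|^2)^{-(d+2)/2}$, and let $\zeta_r(x)=r^{-d}\zeta(x/r)$. Then
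\begin{equation}\label{zeta}
(1+|x|)|D\zeta(x)|+|D^2\zeta(x)|\le N\zeta(x).
\end{equation}
Below $Q$ is a half-open dyadic cube in $\bR^d$ with center $x_Q$ and
side $r=r_Q\le1$. Introduce the continuous adapted processes
$$
\ell_Q(t)=e^{-t}(\zeta_r*\mu_t)(x_Q).
$$
We have $\zeta_r\le2^d\zeta_{2r}$, and by \eqref{zeta} the values of
$\zeta_r$ at points at most $r\sqrt d$ apart are comparable. Hence
there is an $N_0=N_0(d)$ such that
\begin{equation}\label{parent}
\ell_Q\le N_0\quad\text{if}\quad r=1,\qquad
\ell_Q\le N_0\ell_{Q'}\quad\text{if}\quad r<1,
\end{equation}
where $Q'$ is the dyadic parent of $Q$. Since $\zeta$ is radially
decreasing, we may also assume that, whenever $u_t$ exists and
$x\in Q$,
\begin{equation}\label{maximal}
N_0^{-1}(\zeta_r*u_t)(x)\le\ell_Q(t)\le N_0\,\bM u_t(x),
\end{equation}
where $\bM$ is the Hardy--Littlewood maximal operator in $x$.

The following lemma plays the role of a reverse H\"older inequality.

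\begin{lemma}\label{lem local}
There are constants $N$ and $\kappa\in(0,1)$ such that, for any $Q$ and
any stopping time $\tau$, almost surely on $\{\tau<\infty\}$
\begin{gather}
E\Big(\int_\tau^{\tau+r^2}\!\!\int_Qu_t^{p_*}\,dx\,dt\Bigm|\cG_\tau\Big)
\le Nr^{d+2}\ell_Q^{p_*}(\tau),\label{local1}\\
P\Big(\inf_{\tau\le t\le\tau+r^2}\ell_Q(t)\ge\kappa\ell_Q(\tau)
\Bigm|\cG_\tau\Big)\ge1/2.\label{local2}
\end{gather}
\end{lemma}

Proof. We may assume that $\tau$ is bounded. For $s\in[0,1]$ and
$t=\tau+r^2s$ define
$$
\mu'_s(\varphi)=e^{-t}\int_{\bR^d}\varphi\Big(\frac{x-x_Q}r\Big)
\zeta_r(x-x_Q)\,\mu_t(dx).
$$
By \eqref{general} and the Leibniz rule, $\mu'_s$ is a positive
solution relative to the filtration $\cG_{\tau+r^2s}$ and the Wiener
process $r^{-1}(W_{\tau+r^2s}-W_\tau)$. Its coefficients at a point
$(s,\xi)$ are
\begin{gather*}
a'=a,\quad\sigma'=\sigma,\quad b'=rb+2aD\zeta/\zeta,\quad
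\nu'=r\nu+\sigma^*D\zeta/\zeta,\\
c'=r^2(c-1)+(a^{ij}D_{ij}\zeta+rb^iD_i\zeta)/\zeta,
\end{gather*}
where $\zeta$ is evaluated at $\xi$ and the original coefficients at
$(t,x_Q+r\xi)$. They are bounded by $N$ in view of \eqref{zeta}.

The total mass of $\mu'_s$ is $M'_s=\ell_Q(t)$, so that \eqref{local2}
follows from \eqref{mass} and Doob's inequality. The density of
$\mu'_s$ is $\zeta(\xi)u_t(x_Q+r\xi)$. Therefore, with $A'$ constructed
from $\mu'$ on $[0,1]$ as in Theorem \ref{thm general},
$$
\int_\tau^{\tau+r^2}\!\!\int_Qu_t^{p_*}\,dx\,dt
\le Nr^{d+2}\ell_Q^{p_*}(\tau)\,A'\sup_{s\le1}(M'_s/M'_0)^{p_*}.
$$
The last two factors have bounded conditional second moments by Theorem
\ref{thm general} and \eqref{mass}. This gives \eqref{local1}, and the
lemma is proved.

\begin{lemma}\label{lem level}
There are constants $\lambda_0,N_1\ge1$ and $\kappa_1\in(0,1)$ such
that for all $\lambda>\lambda_0$
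\begin{equation}\label{level}
\int_{u>\lambda}u^{p_*}\,d\mathfrak m\le
N_1\lambda^{p_*-1}\int_{u>\kappa_1\lambda}u\,d\mathfrak m.
\end{equation}
\end{lemma}

Proof. Fix $\lambda>N_0$. To each $Q$ we attach random time intervals,
going from larger cubes to smaller ones. Let $S_Q$ be the union of all
intervals attached to the dyadic cubes strictly containing $Q$; this
set is empty if $r_Q=1$. Set
\begin{gather*}
\tau_{Q,1}=\inf\{t\ge0:t\notin S_Q,\ \ell_Q(t)\ge\lambda\},\\
\tau_{Q,j+1}=\inf\{t\ge\tau_{Q,j}+r_Q^2:t\notin S_Q,\
\ell_Q(t)\ge\lambda\}.
\end{gather*}
If $\tau_{Q,j}<\infty$, we attach to $Q$ the interval
$I_{Q,j}=[\tau_{Q,j},\tau_{Q,j}+r_Q^2)$ and call
$C_{Q,j}=I_{Q,j}\times Q$ a selected cylinder. By induction, $S_Q$ is
optional and the $\tau_{Q,j}$ are stopping times. Finite infima are
attained, because $\ell_Q$ is continuous and the complement of $S_Q$ is
closed under decreasing limits. By construction,
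\begin{equation}\label{covered}
\ell_Q(t)\ge\lambda\quad\Longrightarrow\quad
t\in S_Q\cup\bigcup_jI_{Q,j}.
\end{equation}
We need three properties of the selected cylinders.

(a) {\em If $\tau=\tau_{Q,j}<\infty$, then
$\lambda\le\ell_Q(\tau)\le N_0\lambda$.} Indeed, $r_Q<1$ by
\eqref{parent}. Since $\tau\notin S_Q=S_{Q'}\cup\bigcup_iI_{Q',i}$,
property \eqref{covered} of the parent $Q'$ shows that
$\ell_{Q'}(\tau)<\lambda$. Now use \eqref{parent} again.

(b) {\em The selected cylinders cover $\{u>N_0\lambda\}$ up to a null
set.} Indeed, if $(t,x)$ is not covered, then $\ell_Q(t)<\lambda$ for
all $Q\ni x$ by \eqref{covered}. By \eqref{maximal} we have
$\zeta_{2^{-n}}*u_t(x)\le N_0\lambda$ for all $n\ge0$, and the
left-hand side tends to $u_t(x)$ almost everywhere.

(c) {\em For each $\omega$ and any family of selected cylinders, the
sum of their volumes is at most $3/2$ times the volume of their union.}
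It suffices to consider a finite family, to fix $x$, and to prove the
same for the time intervals of those cylinders whose cubes contain $x$.
Intervals of equal length belong to the same cube and are disjoint. If
an interval $I$ meets a longer one $I'$, then the left end of $I$ is
not in $I'$, so that $I$ contains the left end of $I'$. For given $I'$
and $i\ge1$ there is at most one such $I$ of length $4^{-i}|I'|$. Hence
the intervals which meet a longer interval of the family account for at
most one third of the sum of all lengths. The remaining intervals are
disjoint, and (c) follows.

Call $C_{Q,j}$ good if $\ell_Q\ge\kappa\lambda$ on $I_{Q,j}$. By (a)
and \eqref{local2}, the probability that $C_{Q,j}$ is selected and good
is at least $\frac12P(\tau_{Q,j}<\infty)$. By \eqref{maximal}, we have
$\bM u\ge\kappa\lambda/N_0$ almost everywhere on good cylinders. Using
(b), (a), \eqref{local1}, and (c), we obtain
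\begin{align*}
\int_{u>N_0\lambda}u^{p_*}\,d\mathfrak m
&\le N\lambda^{p_*}\sum_{Q,j}r_Q^{d+2}P(\tau_{Q,j}<\infty)\\
&\le2N\lambda^{p_*}E\sum_{\text{good}}|C_{Q,j}|
\le3N\lambda^{p_*}\,\mathfrak m(\bM u\ge\kappa\lambda/N_0).
\end{align*}
The weak type inequality, applied for each $(\omega,t)$, gives
$$
\mathfrak m(\bM u\ge s)\le Ns^{-1}\int_{u>s/2}u\,d\mathfrak m.
$$
After replacing $\lambda$ with $\lambda/N_0$ we come to \eqref{level}.
The lemma is proved.

\medskip
{\bf Proof of Theorem \ref{thm higher}}. For $\varepsilon\in(0,1)$ and
$R>\lambda_0$ set
$$
Y_R=\int u^{p_*}(u\wedge R)^\varepsilon\,d\mathfrak m,
$$
which is finite by \eqref{start}. Multiply \eqref{level} by
$\varepsilon\lambda^{\varepsilon-1}$ and integrate over
$(\lambda_0,R)$. Since $1/d\le p_*-1+\varepsilon\le2$, we get
$$
Y_R-\lambda_0^\varepsilon\int u^{p_*}\,d\mathfrak m\le
\frac{N_1\varepsilon}{p_*-1+\varepsilon}\int
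u\Big(\frac u{\kappa_1}\wedge R\Big)^{p_*-1+\varepsilon}d\mathfrak m
\le N_1d\kappa_1^{-2}\varepsilon\,Y_R.
$$
Choose $\varepsilon$ so that $N_1d\kappa_1^{-2}\varepsilon=1/2$, put
$p_0=p_*+\varepsilon$, and let $R\to\infty$. Then
$\int u^{p_0}\,d\mathfrak m\le N$. As $\pi^p\le\pi+\pi^{p_0}$ for
$p\in[1,p_0]$, it follows that
$$
E\int_0^T\|\pi_t\|_p^p\,dt\le N_2,
$$
where $N_2$ depends also on $T$.

This estimate holds for any initial measure. We apply it to the filter
started at time $s$, under the measures $P(\,\cdot\mid\Gamma)$ with
$\Gamma\in\cF^y_s$. For $Z_s=\int_s^T\|\pi_t\|^p_p\,dt$ we find that
$E(Z_s\mid\cF^y_s)\le N_2$. The identity
$$
Z_s^n=n\int_s^TZ_t^{n-1}\|\pi_t\|_p^p\,dt
$$
and induction yield $E(Z_s^n\mid\cF^y_s)\le n!N_2^n$. This implies
\eqref{higher est} with $N=2N_2$. The theorem is proved.

\section{Proof of Theorem \protect\ref{thm sharp}}

We use a radial operator of Gilbarg--Serrin type (cf.\ \cite{GS}) in
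$\bR^{d+1}$, normalized so that the last coordinate is a Wiener
process. Since $(d+1)(1-1/p)>1$, we can take $\varepsilon\in(0,1)$ such
that
\begin{equation}\label{n}
n:=1+\frac{d\varepsilon}{1+\varepsilon}<(d+1)(1-1/p).
\end{equation}
For $z=(x,y)\in\bR^d\times\bR$ let $e(z)=z/|z|$, where $e(0)$ is any
unit vector. Define
$$
h(z)=\frac{1+\varepsilon}{(e^{d+1}(z))^2+\varepsilon},\quad
\mathcal A(z)=\frac{h(z)}{1+\varepsilon}
\big(e(z)e^*(z)+\varepsilon I\big).
$$
Then $1\le h\le\bar h:=1+1/\varepsilon$, the matrix $\mathcal A$ is
bounded and uniformly positive, and
$$
\mathcal A^{d+1,d+1}=1,\quad e^*\mathcal Ae=h,\quad
\operatorname{tr}\mathcal A=nh.
$$
Write $\mathcal A=\tilde\theta\tilde\theta^*$ with $\tilde\theta$ upper
triangular and having positive diagonal. This factor is a smooth
function of $\mathcal A$, and its last row is $\Theta=(0,\dots,0,1)$.
Let $\theta$ consist of the other rows. By \cite[Theorem 2.6.1]{K80}
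the equation $dz_t=\tilde\theta(z_t)\,dw_t$, $z_0=0$, has a weak
solution on $[0,\infty)$. This is a system of the required type, and
$y_t=w^{d+1}_t$.

By It\^o's formula, for a one-dimensional Wiener process $w'_t$,
$$
d|z_t|^2=nh(z_t)\,dt+2|z_t|h^{1/2}(z_t)\,dw'_t.
$$
Hence $|z_t|=R_{\varsigma(t)}$, where
$\varsigma(t)=\int_0^th(z_s)\,ds$ and $R$ is a Bessel process of
dimension $n$ starting at zero. Put $t_0=T/(2\bar h)$, so that
$\varsigma(t_0)\le T/2$ and $\varsigma(T)\ge T$. The variable $R_s^2/s$
has the chi-square distribution with $n$ degrees of freedom. Therefore,
for $r\in(0,1)$,
$$
E\int_{t_0}^TI_{|z_t|<r}\,dt\ge\bar h^{-1}\int_{T/2}^TP(R_s<r)\,ds
\ge N^{-1}r^n,
$$
where $N$ is independent of $r$.

On the other hand, $P(|y_t|<r)\le Nr$ for $t\ge t_0$. By H\"older's
inequality the same expectation is at most
$$
E\int_{t_0}^TI_{|y_t|<r}\int_{|x|<r}\pi_t(x)\,dx\,dt\le
Nr^{(d+1)(1-1/p)}\Big(E\int_{t_0}^T\|\pi_t\|_p^p\,dt\Big)^{1/p}.
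$$
Letting $r\downarrow0$ and using \eqref{n}, we conclude that the last
expectation is infinite. The theorem is proved.

\section{Proof of Theorem \protect\ref{thm sobolev}}\label{sec sobolev}

Here $a$ and $\sigma$ are again those of Section \ref{sec main}. They
satisfy the bound of Assumption \ref{as4} with $N$ in place of $K$. In
particular, they are uniformly H\"older continuous in $x$. Define
$$
H_t(x)=1+\sup_{x'\ne x}
\frac{|a_t(x')-a_t(x)|+|\sigma_t(x')-\sigma_t(x)|}{|x'-x|}.
$$
Then $|Da|+|D\sigma|\le NH$ almost everywhere.

We claim that $\|H_t\|_{L_q(\mathcal B)}\le N$ for all unit balls
$\mathcal B$. This is clear for $q=\infty$. For finite $q$ take
$s\in(d,q)$, and let $\mathcal B'$ be the concentric ball of radius
two. We use Morrey's inequality if $|x'-x|\le1$, and the boundedness of
$a$ and $\sigma$ otherwise. This shows that on $\mathcal B$
$$
H\le N+N\Big(\bM\big(I_{\mathcal B'}(|Da|+|D\sigma|)^s\big)\Big)^{1/s},
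$$
and the claim follows from the maximal theorem in $L_{q/s}$.

Since $q>d$ and $p\le q$, the space $W^1_p$ on a unit cube is compactly
embedded into $L_{s'}$, where $1/s'=1/p-1/q$. By applying H\"older's
inequality on unit cubes and summing up, we get, for any
$\varepsilon>0$,
\begin{equation}\label{mult}
\|H_tu\|_p\le\varepsilon\|Du\|_p+N(\varepsilon)\|u\|_p.
\end{equation}

\begin{lemma}\label{lem apriori}
Let $W_t$ be a Wiener process relative to $\{\cF^y_t\}$ or
$\{\cF_t\}$. Relative to the same filtration, let $u\in\cH^1_p(T)$ with
$u_0\in L_p(\Omega,H^{1-2/p}_p)$ satisfy
\begin{equation}\label{div}
du_t=\big(D_j(a^{ij}_tD_iu_t+f^j_t)+f^0_t\big)\,dt+
(-\sigma^{ik}_tD_iu_t+g^k_t)\,dW^k_t.
\end{equation}
Assume that, for a constant $K_2$ and some $h\in\bL_p(T)$,
$$
\sum_{j=1}^d|f^j|+|g|\le K_2H|u|,\quad
|f^0|\le K_2(H|u|+|Du|)+|h|.
$$
Then, with $N$ depending also on $K_2$,
$$
\|u\|_{\bH^1_p(T)}\le N\big(\|h\|_{\bL_p(T)}+
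\|u_0\|_{L_p(\Omega,H^{1-2/p}_p)}\big).
$$
\end{lemma}

Proof. Apply Theorem \ref{thm Lp} to $\tilde u_t=e^{-\lambda t}u_t$
with large $\lambda\ge1$, and use \eqref{mult}. With the norms taken in
$\bL_p(T)$, we obtain
\begin{align*}
\lambda^{1/2}\|\tilde u\|+\|D\tilde u\|
&\le N(\varepsilon+\lambda^{-1/2})\|D\tilde u\|+
N(\varepsilon)\|\tilde u\|\\
&\quad+N\|h\|+N(\lambda)\|u_0\|_{L_p(\Omega,H^{1-2/p}_p)}.
\end{align*}
First taking $\varepsilon$ small and then $\lambda$ large, we absorb
the first two terms on the right. The lemma is proved.

\medskip
{\bf Proof of Theorem \ref{thm sobolev}}. Put
$\bar\mu_t=\gamma_t\mu_t$. By \eqref{kushner} and It\^o's formula,
\begin{equation}\label{zakai weak}
d\bar\mu_t(\varphi)=\bar\mu_t(L_t\varphi)\,dt+
\bar\mu_t(\Lambda^k_t\varphi)\big(d\check w^k_t+
\mu_t(\beta^k_t)\,dt\big).
\end{equation}
The expression in the last parentheses equals $\Psi^{kr}_t\,dy^r_t$.
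Thus both $\mu$ and $\bar\mu$ are positive solutions of equations
\eqref{general} with the given $a$ and $\sigma$, with $W=\check w$, and
with some bounded $b,c,\nu$. Let $\varrho_t$ be either of them, and set
$u_t=\zeta_r*\varrho_t$, where $\zeta_r$ is the kernel from Section
\ref{sec higher}. Then \eqref{div} holds with
$f^0=\zeta_r*(c\varrho)$ and
\begin{align*}
f^j(x)&=\int_{\bR^d}\big(a^{ij}(x')-a^{ij}(x)\big)D_i\zeta_r(x-x')\,
\varrho(dx')-\zeta_r*(b^j\varrho)(x),\\
g^k(x)&=-\int_{\bR^d}\big(\sigma^{ik}(x')-\sigma^{ik}(x)\big)
D_i\zeta_r(x-x')\,\varrho(dx')+\zeta_r*(\nu^k\varrho)(x).
\end{align*}
By \eqref{zeta} we have $|x|\,|D\zeta_r(x)|\le N\zeta_r(x)$. Since
$\varrho\ge0$, it follows that
$$
\sum_{j=0}^d|f^j|+|g|\le NHu
$$
with $N$ independent of $r$. Furthermore,
$\|u_t\|_{H^1_p}\le N(r)\varrho_t(1)$, and $\sup_t\varrho_t(1)$ has all
moments by \eqref{mass}. Hence $u\in\cH^1_p(T)$, and Lemma
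\ref{lem apriori} is applicable.

To prove (ii), observe that convolution with $\zeta_r$ does not
increase the norm in $H^{1-2/p}_p$. We apply Lemma \ref{lem apriori}
with $h=0$ and let $r\downarrow0$. The lower semicontinuity of the
$H^1_p$-norm and Fatou's lemma give \eqref{H1p}. By \eqref{mult}, for
any $u\in\bH^1_p(T)$ we can write
\begin{gather*}
L^*u=D_j\big(a^{ij}D_iu+(D_ia^{ij}-b^j)u\big),\\
\Lambda^{k*}u=-\sigma^{ik}D_iu+(\beta^k-D_i\sigma^{ik})u
\end{gather*}
with all products in $\bL_p(T)$. Therefore
$\pi,\bar\pi\in\cH^1_p(T)$, and \eqref{zakai weak} is equation
\eqref{zakai}.

For uniqueness, note that
$\Psi_t\,dy_t=\beta_t(x_t)\,dt+d\tilde w_t$, where
\begin{equation}\label{tilde w}
\tilde w_t=\int_0^t\Psi_s\Theta(s,y_s)\,dw_s
\end{equation}
is a Wiener process relative to $\{\cF_t\}$. The difference of two
solutions satisfies the assumptions of Lemma \ref{lem apriori} with
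$W=\tilde w$, $h=0$, and zero initial value. Hence it vanishes.

To prove (i), take $\varrho=\mu$, so that $\|u_t\|_1=1$, and set
$$
\alpha=\frac{d(p-1)}{p+d(p-1)},\quad
l=\frac1{1-\alpha}=1+\frac{d(p-1)}p.
$$
The Gagliardo--Nirenberg inequality
$\|u_t\|_p\le N\|Du_t\|_p^\alpha\|u_t\|_1^{1-\alpha}$ and the relation
$l-1=l\alpha$ show that
\begin{equation}\label{GN}
t^{l-1}\|u_t\|_p\le N(t^l\|Du_t\|_p)^\alpha.
\end{equation}
The function $t^lu_t$ vanishes at $t=0$ and satisfies the assumptions
of Lemma \ref{lem apriori} with $h_t=lt^{l-1}u_t$. By this lemma and
\eqref{GN}, its norm $X$ in $\bH^1_p(T)$, which is finite, satisfies
$X\le NX^\alpha$. So $X\le N$, and \eqref{weighted} follows as
$r\downarrow0$.

Inequality \eqref{GN} holds for $\pi_t$ as well. As above, we conclude
that $t^l\mu_t$ belongs to $\cH^1_p(T)$. By Theorem \ref{thm embed} it
has a modification which is continuous in $L_p$. Since $\mu_t$ is
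weakly continuous, almost surely this modification coincides with
$t^l\mu_t$ for all $t$. This proves (i).

If $q=\infty$, then $p$ is arbitrary. We apply Theorem \ref{thm embed}
to $t^l\pi_t$, or to $\pi_t$ in the case $t_0=0$, and use the embedding
$H^{1-\beta}_p\subset C^{1-\beta-d/p}$ for $p(1-\beta)>d$. Taking $p$
large and $\beta$ small gives the assertion about $x$. Taking $p$
large, $\beta=1-2d/p$, and the parameter $\alpha$ of that theorem close
to $\beta$ gives the assertion about $t$. We also see that the supremum
of $\pi$ over $[t_0,T]\times\bR^d$ has all moments. The same
conclusions hold for $\bar\pi=\gamma\pi$, because the norm of $\gamma$
in $C^{1/2-\varepsilon}[0,T]$ has all moments. The theorem is proved.

\section{Appendix}\label{sec app}

We first state the analytic results used above. The following is a
special case of the theorem of Aubin \cite{Au} and Yau \cite{Ya}.

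\begin{theorem}\label{thm AY}
For any smooth $u>0$ on $\bT^d$ there is a smooth $v$ on $\bT^d$ such
that $I+D^2v>0$ and $\det(I+D^2v)=e^vu$.
\end{theorem}

Indeed, on a compact K\"ahler manifold of dimension $d$ with K\"ahler
form $\varpi$, and for smooth $F$, the problem
$$
(\varpi+i\partial\bar\partial v)^d=e^{v+F}\varpi^d,\quad
\varpi+i\partial\bar\partial v>0
$$
has a unique smooth solution. Take the flat torus
$\mathbb C^d/(\bZ^d+i\bZ^d)$, the form $\varpi$ with matrix $I/4$, and
$F=\log u(\operatorname{Re}z)$. By uniqueness $v$ depends only on
$\operatorname{Re}z$, and then its complex Hessian is $D^2v/4$.

Next, let $p\ge2$ and $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$.
For a given filtration and Wiener process $W$, we denote by $\bL_p(T)$
and $\bH^1_p(T)$ the spaces of predictable $L_p$- and $H^1_p$-valued
processes on $[0,T]$ whose norms are summable to the power $p$ over
$\Omega\times[0,T]$. We write $u\in\cH^1_p(T)$ if $u\in\bH^1_p(T)$,
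$u_0\in L_p(\Omega,L_p)$, and, in the sense of distributions,
$$
du_t=(D_jf^j_t+f^0_t)\,dt+g^k_t\,dW^k_t
$$
with $f^0,\dots,f^d,g\in\bL_p(T)$. The next two theorems are contained
in Theorem 5.1, Remark 3.1, and Theorem 5.5 of \cite{K09}. They come
from \cite{Ki}, \cite{K09b}, and \cite{K01}.

\begin{theorem}\label{thm Lp}
Let $a$ and $\sigma$ be predictable, bounded, and continuous in $x$
with a modulus independent of $(\omega,t)$, and let
$a-\frac12\sigma\sigma^*\ge\delta I$. There are constants $\lambda_*$
and $N$, depending only on the bounds, the modulus, $\delta$, $p$, and
$d$, with the following property. Let $\lambda>\lambda_*$ and
$f^0,\dots,f^d,g\in\bL_p(T)$. Let $u\in\cH^1_p(T)$, with
$u_0\in L_p(\Omega,H^{1-2/p}_p)$, satisfy \eqref{div} with
$f^0-\lambda u$ in place of $f^0$. Then
$$
\lambda^{1/2}\|u\|+\|Du\|\le
N\Big(\sum_{j=1}^d\|f^j\|+\|g\|+\lambda^{-1/2}\|f^0\|\Big)
+N'\|u_0\|_{L_p(\Omega,H^{1-2/p}_p)},
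$$
where the unmarked norms are in $\bL_p(T)$, and $N'$ depends also on
$\lambda$ and $T$.
\end{theorem}

\begin{theorem}\label{thm embed}
If $u\in\cH^1_p(T)$ and $u_0\in L_p(\Omega,H^{1-2/p}_p)$, then almost
surely $u_t$ is continuous in $L_p$. If, in addition,
$2/p<\alpha<\beta\le1$, then the norm of $u$ in
$C^{\alpha/2-1/p}([0,T],H^{1-\beta}_p)$ has a finite moment of order
$p$.
\end{theorem}

Finally, we check that the argument of \cite{FKK} needs only
Assumptions \ref{as1} and \ref{as2}.

\medskip
{\bf Proof of Lemma \ref{lem filter}}. Take a weakly right-continuous
version of $\mu_t$ (see \cite[Chapter 2]{BC}). The process
$\hat w_t=\int_0^t\Psi_s\,dy_s$ is $\cF^y_t$-adapted, and, with
$\tilde w$ from \eqref{tilde w},
\begin{equation}\label{innov}
d\check w_t=d\tilde w_t+\big(\beta_t(x_t)-\mu_t(\beta_t)\big)\,dt.
\end{equation}
Hence $\check w$ is a continuous $\cF^y_t$-martingale with the
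quadratic variation of $\tilde w$. By L\'evy's theorem it is a Wiener
process.

Define $P'$ on $\cF^y_T$ by $dP'=\gamma_T^{-1}\,dP$. By Girsanov's
theorem, under $P'$ the process $\hat w$ is a Wiener process relative
to $\{\cF^y_t\}$, and $dy_t=\Psi_t^{-1}\,d\hat w_t$. Since
$\Psi^{-2}=\Theta\Theta^*$, Assumption \ref{as2} implies that the
corresponding martingale problem has only one solution with the given
distribution of $y_0$. By \cite[Theorem III.4.29]{JS}, the
$\sigma$-field $\cF^y_0$ is generated by $y_0$ up to null sets, and
each $(\cF^y_t,P')$-local martingale is the sum of its initial value
and a stochastic integral with respect to $\hat w$. This property is
preserved under an equivalent change of measure
\cite[Theorem III.5.24]{JS}, so that it holds for $P$ and $\check w$.

For $\varphi\in C^2_b$ the process
$\mu_t(\varphi)-\int_0^t\mu_s(L_s\varphi)\,ds$ is a bounded
$\cF^y_t$-martingale. Therefore
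$$
d\mu_t(\varphi)=\mu_t(L_t\varphi)\,dt+h^k_t\,d\check w^k_t
$$
with a square integrable predictable $h$. Using a countable family of
functions $\varphi$ which determines weak convergence, we see that
$\mu_t$ is weakly continuous.

To find $h$, take a bounded $\cF^y_t$-predictable $\eta$ and put
$n_t=\int_0^t\eta^k_s\,d\check w^k_s$. We compute both sides of the
equality $E\mu_T(\varphi)n_T=E\varphi(x_T)n_T$ by It\^o's formula. On
the right we use \eqref{innov} and the relation
$d\langle\varphi(x_\cdot),\tilde w^k\rangle_t=
(\sigma^{ik}_tD_i\varphi)(x_t)\,dt$. The terms containing $L_t\varphi$
cancel, and we are left with
$$
E\int_0^T\eta^k_th^k_t\,dt=E\int_0^T\eta^k_t
\big(\mu_t(\Lambda^k_t\varphi)-\mu_t(\beta^k_t)\mu_t(\varphi)\big)\,dt.
$$
As $\eta$ is arbitrary, \eqref{kushner} follows. The lemma is proved.

\end{document}
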